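\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{A First Moment Proof of the Limit Law for the Rightmost Particle in
Catalytic Branching Brownian Motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider Brownian particles which split in two at rate $\beta \delta_0(\cdot)$.
S.~Bocharov and S.~C.~Harris \cite{BH16} proved that the position of the rightmost
particle, less $\frac{\beta}{2}t$, converges in law to a Gumbel distribution with a
random shift determined by a martingale limit. We give a short, self-contained proof
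of their theorem which uses no second moments. Its main step is an explicit lower
bound, valid at all times, for the tail of the rightmost particle in terms of the
limiting law itself.
\end{abstract}

\section{Introduction and Main Results.}

\subsection{Model}
Fix $\beta > 0$. Under $P^x$, a particle follows a standard Brownian motion
$(X_t)_{t \geq 0}$ started from $x \in \mathbb{R}$, whose local time at $0$ we call
$(L_t)_{t \geq 0}$. The particle lives until
\[
T := \inf \{ t \geq 0 \ : \ L_t > \eta \} \text{,}
\]
where $\eta$ is an independent exponential variable of rate $\beta$. Thus
$P^x(T > t \mid X) = \e^{-\beta L_t}$ and $X_T = 0$. At time $T$ it leaves two children
at the origin, and these start independent copies of the whole process. This is
catalytic branching Brownian motion with branching rate $\beta \delta_0(\cdot)$.
We write $E^x$ for expectation under $P^x$ and omit the superscript when $x = 0$.

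\subsection{Main Result}
Let $N_t$ be the population at time $t$ and $X^u_t$ the position of $u \in N_t$. Put
\[
\lambda := \frac{\beta^2}{2} \text{,} \qquad
R_t := \sup_{u \in N_t} X^u_t \text{,} \qquad
M_t := \e^{-\lambda t} \sum_{u \in N_t} \e^{-\beta |X^u_t|} \text{.}
\]
The process $(M_t)_{t \geq 0}$ is a non-negative martingale (see \cite{BH14}, or
Subsection \ref{sub_first} below), so it has a finite almost sure limit $M_\infty$.
Our purpose is to give a simple proof of the following result.

\begin{Theorem}[S. Bocharov, S. C. Harris, \cite{BH16}]
\label{main}
For all $x, y \in \mathbb{R}$,
\begin{equation}
\label{main_eq}
\lim_{t \to \infty} P^x \Big( R_t \leq \frac{\beta}{2}t + y \Big)
= E^x \exp \Big\{ - M_\infty \e^{-\beta y} \Big\} \text{.}
\end{equation}
\end{Theorem}

It is shown in \cite{BH14} that $M_\infty > 0$ almost surely, so the right-hand side is
a mixture of Gumbel distribution functions. The proof of \eqref{main_eq} will not use
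this fact.

\subsection{Comparison with earlier proofs}
For continuous, integrable branching rates vanishing at infinity, the analogue of
\eqref{main_eq} goes back to S.~Lalley and T.~Sellke \cite{LS88}, who used a coupling
with a Poisson system of particles. The proof of Theorem \ref{main} in \cite{BH16}
rests on second moments. These are computed by a change of measure with two spines and
turned into a tail estimate by the Paley--Zygmund inequality. The estimate is then
extended to a growing range of starting points and combined with the almost sure speed
of $R_t$. Second moments also underlie the later proofs by S.~Bocharov \cite{B20}, who
obtains the whole point process near the frontier, and by Y.~Nishimori and
Y.~Shiozawa \cite{NS22}, who allow compactly supported Kato class branching rates
in $\mathbb{R}^d$.

For catalytic branching random walks the corresponding theorem is due to P.~Carmona and
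Y.~Hu \cite{CH14}. Its extension by E.~Vl.~Bulinskaya \cite{Bu19} is the closest work
to ours in method, since it also starts from a non-linear renewal equation for the tail
of the maximum. There the equation is analysed asymptotically by renewal theory and
large deviations, and the limit is identified through a uniqueness theorem for a fixed
point equation.

We instead write down an explicit subsolution of the renewal equation. In Section 2 this
gives, for all $a, t > 0$,
\begin{equation}
\label{key}
P(R_t > a) \ \geq \ \Phi \Big( \beta \sqrt{t} - \frac{a}{\sqrt{t}} \Big)
\Big( 1 - E \exp \big\{ - \e^{\lambda t - \beta a} M_\infty \big\} \Big) \text{,}
\end{equation}
where $\Phi$ is the standard normal distribution function. The first factor is the
normalised mean number of particles above $a$, and the proof works because it increases
with $t$. At $a = \frac{\beta}{2}t + y$ the first factor tends to $1$ and the second is
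exactly the limiting tail. So \eqref{key} settles the half of the theorem for which
\cite{BH16,B20,NS22} need second moments.

In Section 3 we obtain the other half from Markov's inequality and Fatou's lemma. At no
point do we need the speed of $R_t$, estimates uniform in the starting point, a renewal
theorem, or uniform integrability of $(M_t)_{t \geq 0}$.

Several ingredients are borrowed. The first moment formula, the reduction to a process
started at the origin and the product over $N_s$ in Section 3 all appear in
\cite{BH16}. The equations at the first branching time are of the type introduced by
R.~Bellman and T.~Harris \cite{BeH52}. Comparison arguments based on a concave
non-linearity are classical for the KPP equation, whose link with branching Brownian
motion is described in \cite{McK75}. To our knowledge, the inequality \eqref{key} and
the subsolution behind it are new.

\section{First moment and first branching time computations.}

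We begin with some textbook facts about Brownian motion
\cite[Chapters II, III and VI]{RY}. The time $\tau$ at which $X$ first hits $0$ is
almost surely finite, and
\begin{equation}
\label{tau}
E^x \e^{-\lambda \tau} = \e^{-\beta |x|} \text{.}
\end{equation}
L\'evy's identity says that under $P$ the process $(|X|, L)$ has the law of
$(S - X, S)$, where $S$ is the running maximum of $X$. By the reflection principle,
$(|X_t|, L_t)$ therefore has density $-2p_t'(z + l)$ at $(z,l) \in (0,\infty)^2$, where
$p_t(z) = (2 \pi t)^{-1/2} \e^{-z^2/(2t)}$. By symmetry,
\begin{equation}
\label{density}
P(X_t > a, \ L_t \in \dd l) = p_t(a + l) \, \dd l \text{,} \qquad a, l, t > 0 \text{.}
\end{equation}
L\'evy's identity also shows that $T$ is distributed under $P$ as the time a Brownian
motion needs to reach the independent level $\eta$. Hence $0 < T < \infty$ almost
surely and, by \eqref{tau},
\begin{equation}
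\label{half}
E \e^{-\lambda T} = E \e^{-\beta \eta} = \frac{1}{2} \text{.}
\end{equation}

\subsection{`Many-to-One' lemma and its consequences}
\label{sub_first}
The results of this subsection are known \cite{BH14,BH16}. We include their proofs for
completeness.

\begin{Lemma}[`Many-to-One' Lemma]
\label{many_one}
For every measurable $f : \mathbb{R} \to [0, \infty)$,
\[
E^x \sum_{u \in N_t} f(X^u_t) = E^x \big[ f(X_t) \e^{\beta L_t} \big] \text{.}
\]
\end{Lemma}

\begin{proof}
The path along any fixed line of descent is a Brownian motion. On the scale of its local
time, the splits along that line form an independent Poisson process of rate $\beta$.
Each of the $2^n$ particles of generation $n$ is alive at time $t$ exactly when its line
has split $n$ times by then. So the left-hand side equals
\[
\sum_{n \geq 0} 2^n E^x \Big[ f(X_t) \, \e^{-\beta L_t} \frac{(\beta L_t)^n}{n!} \Big]
= E^x \big[ f(X_t) \e^{\beta L_t} \big] \text{.} \qedhere
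\]
\end{proof}

Since $L_t$ has Gaussian tails, the choice $f = 1$ shows that $N_t$ is almost surely
finite. By Tanaka's formula $L - |X|$ is a Brownian motion started from $-|x|$, so the
choice $f(z) = \e^{-\beta |z|}$ gives $E^x M_t = \e^{-\beta |x|}$. By the Markov
property, $(M_t)_{t \geq 0}$ is thus a martingale, and Fatou's lemma gives
$E M_\infty \leq 1$.

Finally, for $a, t > 0$, Lemma \ref{many_one} and \eqref{density} give, on completing
the square,
\begin{equation}
\label{first}
E \big\vert \{ u \in N_t : X^u_t > a \} \big\vert
= \int_0^\infty \e^{\beta l} p_t(a + l) \, \dd l
= \rho_a(t) \, \e^{\lambda t - \beta a} \text{,} \qquad
\rho_a(t) := \Phi \Big( \beta \sqrt{t} - \frac{a}{\sqrt{t}} \Big) \text{.}
\end{equation}
We set $\rho_a(t) := 0$ for $t \leq 0$. Note that $\rho_a : \mathbb{R} \to [0,1]$ is
\emph{non-decreasing}.

\subsection{First branching time and a comparison inequality}
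For $a > 0$ let $q_a(t) := P(R_t > a)$ if $t > 0$ and $q_a(t) := 0$ if $t \leq 0$. Let
\[
\varphi(\theta) := 1 - E \e^{-\theta M_\infty} \text{,} \qquad \theta \geq 0 \text{.}
\]
Since $E M_\infty \leq 1$, we have $\varphi(\theta) \leq \theta$.

\begin{Proposition}
\label{comparison}
For all $a > 0$ and $t \in \mathbb{R}$,
\[
\rho_a(t) \, \varphi \big( \e^{\lambda t - \beta a} \big)
\ \leq \ q_a(t) \ \leq \ \e^{\lambda t - \beta a} \text{.}
\]
\end{Proposition}

\begin{proof}
The second inequality follows from \eqref{first} and Markov's inequality. For the first,
we fix $a$, drop it from the notation, and put
\[
\theta(t) := \e^{\lambda t - \beta a} \text{,} \qquad
w(t) := \varphi(\theta(t)) \text{,} \qquad
F(z) := 1 - (1 - z)^2 \text{.}
\]
On $[0,1]$ the function $F$ is increasing, concave and $2$-Lipschitz, and $F(0) = 0$.

Let $t > 0$ and $g(t) := P(T > t, \ X_t > a)$. At time $T$ two independent copies of the
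process start from the origin. Conditioning on $T$ therefore gives
\begin{align}
q(t) &= g(t) + E \big[ F(q(t - T)) \big] \text{,} \label{eq_q} \\
\rho(t) \theta(t) &= g(t) + E \big[ 2 \rho(t - T) \theta(t - T) \big] \text{,}
\label{eq_m} \\
w(t) &= E \big[ F(w(t - T)) \big] \text{.} \label{eq_w}
\end{align}
Here \eqref{eq_m} is the equation for the mean \eqref{first}. Equation \eqref{eq_w}
holds because $M_\infty = \e^{-\lambda T}(M' + M'')$, where the martingale limits $M'$
and $M''$ of the two subtrees are copies of $M_\infty$, independent of each other and
of $T$.

We claim that $\rho w$ is a subsolution of \eqref{eq_q}. By \eqref{half} we have
$\theta(t) = E[2 \theta(t - T)]$, so \eqref{eq_m} can be written as
\[
g(t) = E \Big[ \big( \rho(t) - \rho(t - T) \big) \, 2 \theta(t - T) \Big] \text{.}
\]
Hence, by \eqref{eq_w},
\begin{align}
\rho(t) w(t)
&= E \Big[ \big( \rho(t) - \rho(t - T) \big) F(w(t - T)) \Big]
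+ E \Big[ \rho(t - T) F(w(t - T)) \Big] \nonumber \\
&\leq g(t) + E \Big[ F \big( \rho(t - T) w(t - T) \big) \Big] \text{.} \label{sub}
\end{align}
For the first term we used that $\rho$ is non-decreasing and
$F(w) \leq 2w \leq 2 \theta$. For the second we used concavity, in the form
$r F(z) \leq F(rz)$ for $r, z \in [0,1]$.

Now let $h := (\rho w - q)^+$, which is at most $1$ and vanishes on $(-\infty, 0]$.
Subtracting \eqref{eq_q} from \eqref{sub} and using $F(z) - F(z') \leq 2(z - z')^+$, we
get $h(t) \leq 2 E h(t - T)$. So the finite number
$H := \sup_{t \in \mathbb{R}} \e^{-2 \lambda t} h(t)$ satisfies
\[
H \leq 2 E \big[ \e^{-2 \lambda T} \big] H \text{.}
\]
As $2 E \e^{-2 \lambda T} < 2 E \e^{-\lambda T} = 1$, it follows that $H = 0$, that is,
$\rho w \leq q$.
\end{proof}

\section{Limit Law of the Rightmost Particle.}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c := \e^{-\beta y}$ and $a = a(t) := \frac{\beta}{2}t + y$, with $t$ large enough
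that $a > 0$. For each fixed $r \geq 0$,
\begin{equation}
\label{front}
\e^{\lambda (t - r) - \beta a} = c \, \e^{-\lambda r}
\qquad \text{and} \qquad
\rho_a(t - r) = \Phi \Big( \frac{\frac{\beta}{2}t - \beta r - y}{\sqrt{t - r}} \Big)
\to 1 \quad \text{as } t \to \infty \text{.}
\end{equation}
No branching occurs before the hitting time $\tau$. So for fixed $z \in \mathbb{R}$ and
$s \geq 0$, the strong Markov property at $\tau$ gives
\begin{equation}
\label{start}
P^z(R_{t - s} > a) = E^z \big[ q_a(t - s - \tau) \big] + o(1)
\quad \text{as } t \to \infty \text{,}
\end{equation}
the error lying between $0$ and $P^z(\tau \geq t - s)$.

\medskip
\underline{Upper bound of \eqref{main_eq}.}
Take $z = x$ and $s = 0$ in \eqref{start}. The first inequality of Proposition
\ref{comparison}, together with \eqref{front} and bounded convergence, yields
\[
\liminf_{t \to \infty} P^x(R_t > a)
\geq \lim_{t \to \infty}
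E^x \big[ \rho_a(t - \tau) \, \varphi(c \, \e^{-\lambda \tau}) \big]
= E^x \varphi(c \, \e^{-\lambda \tau})
= 1 - E^x \e^{-c M_\infty} \text{.}
\]
The last equality holds because under $P^x$ we have $M_\infty = \e^{-\lambda \tau} M'$,
where $M'$ is independent of $\tau$ and has the law of $M_\infty$ under $P$. Thus
$\limsup_{t \to \infty} P^x(R_t \leq a) \leq E^x \e^{-c M_\infty}$.

\medskip
\underline{Lower bound of \eqref{main_eq}.}
Fix $s \geq 0$ with $c \, \e^{-\lambda s} < 1$. Inserting the second inequality of
Proposition \ref{comparison} into \eqref{start} and using \eqref{front} and \eqref{tau},
we get for every $z \in \mathbb{R}$
\[
\limsup_{t \to \infty} P^z(R_{t - s} > a)
\leq c \, \e^{-\lambda s} E^z \e^{-\lambda \tau}
= c \, \e^{-\lambda s - \beta |z|} \text{.}
\]
Since $N_s$ is finite, the Markov property at time $s$ and Fatou's lemma now give
\[
\liminf_{t \to \infty} P^x(R_t \leq a)
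= \liminf_{t \to \infty} E^x \prod_{u \in N_s} P^{X^u_s}(R_{t - s} \leq a)
\geq E^x \prod_{u \in N_s} \Big( 1 - c \, \e^{-\lambda s - \beta |X^u_s|} \Big) \text{.}
\]
Let $s \to \infty$. The numbers $c \, \e^{-\lambda s - \beta |X^u_s|}$ are all at most
$c \, \e^{-\lambda s} \to 0$, and their sum is $c M_s \to c M_\infty$. As
$\log(1 - p) \sim -p$ when $p \to 0$, the last product tends to $\e^{-c M_\infty}$
almost surely. By bounded convergence,
$\liminf_{t \to \infty} P^x(R_t \leq a) \geq E^x \e^{-c M_\infty}$.
\end{proof}

\begin{Remark}
The same proof covers any offspring distribution with mean $m \in (1, \infty)$. Let $G$
be its generating function, write the branching rate as
$\frac{\beta}{m - 1} \delta_0(\cdot)$, and put $R_t = -\infty$ if $N_t$ is empty.
Generation $n$ has mean size $m^n$, so the statement of Lemma \ref{many_one} is
unchanged, while \eqref{half} becomes $E \e^{-\lambda T} = 1/m$. The function
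$F(z) = 1 - G(1 - z)$ is increasing, concave and $m$-Lipschitz on $[0,1]$, with
$F(0) = 0$. The proof of Proposition \ref{comparison} therefore applies with the
branching factor $2$ replaced by $m$, and the proof of Theorem \ref{main} needs no
change. So \eqref{main_eq} holds with no moment assumption beyond $m < \infty$. In this
generality $M_\infty$ may vanish, and the limit law has mass $P^x(M_\infty = 0)$
at $-\infty$.
\end{Remark}

\end{document}
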